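\documentclass[aps,prd,amsmath,amssymb,onecolumn,preprint,12pt]{revtex4}

\begin{document}

\title{Exponentially many relativistic images due to moving matter around a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static matter lying between two photon spheres of a black hole is known to produce three infinite sequences of relativistic images. Their number grows linearly with the travel time of light and their brightness decays exponentially. In this work we let the matter move while keeping spherical symmetry. A ray reflected by moving matter comes back with a different energy, and the outer photon sphere can then send it in again. For periodic motion we prove an exact alternative. Either the critical ray always keeps its energy and the static pattern near the outer critical circle persists, or every source has infinitely many infinite families of images. In the second case the number of images grows exponentially with the travel time, and the images accumulate on a set of positive Hausdorff dimension, however weak the motion is. For weak random motion we derive the exact limiting brightness of the late images. It is linear in the amplitude of the motion, and the light delayed by more than a time $T$ falls off as $T^{-1/2}$ instead of exponentially. We show that the second alternative is realized by an exact solution of the Einstein equations, a freely oscillating shell with a causal equation of state that obeys the dominant energy condition.
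\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that gravity bends light, and near a black hole the bending can be arbitrarily large. A Schwarzschild black hole of mass $M$ has a photon sphere at $r=3M$, where we take $G=c=1$. A ray whose impact parameter is slightly larger than $b_c=3\sqrt3M$ circles the black hole many times before it escapes. A source therefore has an infinite sequence of relativistic images, each much dimmer than the previous one \cite{vir,bozza}. Since the Event Horizon Telescope began to resolve this region \cite{eht}, it has become important to know how these images depend on the surroundings of the black hole.

Reji and Patil \cite{rp} placed static matter between the photon sphere of the central black hole and the photon sphere belonging to the total mass. When the inner peak of the effective potential is the higher one, they found three sequences of images. The first is due to rays that turn outside the outer photon sphere. The second is due to rays that pass just over the outer peak and are reflected further in, and the third to rays that turn near the inner photon sphere. The second sequence contains the brightest images in their example. All three fade exponentially, so that only a few images matter. Rays of the second kind were also analysed for ultracompact objects in \cite{shaikh}. The threefold pattern was later found for hairy black holes \cite{guo}, and its time delays were studied in \cite{pk}. In all of these works the lens is static.

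Time-dependent spherical lenses have been considered in other situations. These include accreting black holes \cite{koga,pandita}, collapsing shells \cite{israelimg}, and oscillating scalar configurations \cite{osc1,osc2}. The effect of an oscillating shell on ringdown waves was studied in \cite{hu}. Fractal lensing patterns are known for lenses without spherical symmetry \cite{shipley,cunha}. As far as we know, the relativistic images of a black hole with persistently moving matter inside its outer photon sphere have not been determined.

In this investigation we extend the analysis of \cite{rp} to such matter. We use no particular interior metric and assume only that rays close to the critical one come back out. In a static lens a ray that has passed over the outer peak on its way in must pass over it again on its way out. Moving matter can lower the energy of the ray, which is then turned back from below and meets the matter again. We obtain four results.

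First, let the motion be periodic, with no restriction to small amplitude. Let $N(T)$ be the number of images formed by rays that stay close to critical, meet the matter, and travel for a time at most $T$. If the critical ray always returns with its energy unchanged, then $N(T)$, averaged over source positions, grows linearly. In every other case
\begin{equation}
\liminf_{T\to\infty}\frac{\log N(T)}{T}>0
\end{equation}
for every source, observer and time of observation. The second sequence of \cite{rp} is then replaced by infinitely many infinite families, which accumulate on a set of positive Hausdorff dimension. This conclusion also holds for aperiodic motion if the energy change keeps alternating in sign.

Second, for motion of small amplitude $\epsilon$ the lower bound on the dimension does not depend on $\epsilon$. There are images of arbitrarily large travel time $T$ with magnification at least
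\begin{equation}
c\,\epsilon\,\exp\left(-\frac{C\,T}{b_c\log(1/\epsilon)}\right),
\end{equation}
where $c$ and $C$ are positive constants. The static law is $\exp(-T/2b_c)$.

Third, for weak random motion we find the exact limit, Eq.~(\ref{law}), of the mean area on the sky occupied by light delayed by more than $T$. For $T$ large compared with $b_c\log(1/\epsilon)$ it becomes
\begin{equation}
\epsilon\,\sigma\,b_c^2\sqrt{\frac{\pi\,b_c\log(1/\epsilon)}{2T}},
\label{introlaw}
\end{equation}
where $\epsilon\sigma$ is the standard deviation of the relative change in the squared energy at one reflection.

Fourth, we verify the hypotheses for a self-gravitating shell with the masses used in \cite{rp}.

The tools come from Hamiltonian dynamics and probability. The recursion that we derive is a separatrix map \cite{chirikov}, and the first-order energy change is a Melnikov function \cite{melnikov}, a method applied to massive particles around a black hole in \cite{bc}. The labelling of orbits by their return times follows the treatment of the Sitnikov problem in \cite{moser}. That a topological crossing can replace a transversal one is shown in \cite{bw}. A random walk in energy is familiar from the theory of comets \cite{mt}, and the combinatorial identity that we use goes back to \cite{kac,takacs}. These references do not treat images, and we derive below everything that we need about them.

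The paper is organized as follows. Section II describes null geodesics near the outer photon sphere, and Section III sets up the lens equation. Section IV specifies the matter. Section V proves the alternative for periodic motion and treats rays that keep their energy. Section VI constructs and counts the images due to rays that are reflected many times, and Section VII deals with their magnification and accumulation. Section VIII treats random motion and Section IX the oscillating shell. Section X summarizes the results and their limits.

\section{Null geodesics close to the outer photon sphere}

In this section we estimate the time and angle spent by a ray in the vacuum region. Outside a sphere $r=R_*$, with $2M<R_*<3M$, the metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}.
\end{equation}
We place the ray in the equatorial plane and scale its affine parameter so that its angular momentum is one. Its energy is then $E=1/b$, where $b$ is the impact parameter, and
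\begin{equation}
\dot t=\frac Ef,\qquad \dot\phi=\frac1{r^2},\qquad \dot r^2+V(r)=E^2,\qquad V=\frac f{r^2}.
\end{equation}
The maximum of $V$ is $1/b_c^2$, at $r=3M$. Until the end of Section VIII we measure lengths and times in units of $b_c$, and we describe the energy by
\begin{equation}
x=E^2-1 .
\end{equation}
A ray with $x>0$ passes over the peak, and a ray with $x<0$ is turned back from whichever side it arrives. We call $x=0$ the critical ray.

Let the observer and the source be at radii $r_o,r_s>3M$. Fix $0<\delta<1$ with $1-\delta>V(R_*)$. A ray can have three kinds of leg in the vacuum region. The inward leg runs from $r_o$ to $R_*$ and the outward leg from $R_*$ to $r_s$, both with $x>0$. The returning leg, with $-\delta\le x<0$, starts at $R_*$, turns below $3M$ and ends at $R_*$. We write $T_{\rm in},T_{\rm out},T_{\rm ret}$ for their durations and $\Phi_{\rm in},\Phi_{\rm out},\Phi_{\rm ret}$ for the angles swept. Each of these six functions, denoted by $F$, satisfies
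\begin{equation}
\left|F(x)-\log\frac1{|x|}\right|\le C,\qquad \left|x\,\frac{dF}{dx}\right|\le C,
\label{leg}
\end{equation}
for $x$ in a bounded range. Here and below $C$ and $c$ denote positive constants that may change from line to line.

To derive Eq.~(\ref{leg}), put $y=3M/r-1$ and $\eta=y\sqrt{1+2y/3}$. For $y>-1$ the function $\eta(y)$ is smooth and increasing, with unit slope at the origin, and $V=1-3\eta^2$. The geodesic equations give
\begin{equation}
|d\phi|=\frac{dy}{d\eta}\,\frac{|d\eta|}{\sqrt{\eta^2+x/3}},\qquad
\frac{dt}{d\phi}=\frac{\sqrt{1+x}}{1-3\eta^2}.
\end{equation}
Apart from the factor $\sqrt{1+x}$, which does not affect Eq.~(\ref{leg}), each $F$ is thus an integral of $G(\eta)/\sqrt{\eta^2+x/3}$ with $G$ smooth and $G(0)=1$.

For $x>0$ the range of integration is a fixed interval around $\eta=0$. The term $G(0)$ contributes $\log(1/x)+O(1)$, and the remainder $O(|\eta|)$ contributes a bounded amount. The derivative is at most a constant times $\int(\eta^2+x/3)^{-3/2}d\eta\le 6/x$.

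For $x<0$ we substitute $\eta=\eta_0\cosh v$ with $\eta_0=\sqrt{|x|/3}$. The integral becomes
\begin{equation}
2\int_0^{v_*}G(\eta_0\cosh v)\,dv,\qquad \cosh v_*=\frac{\eta(R_*)}{\eta_0}.
\end{equation}
We have $2v_*=\log(1/|x|)+O(1)$ and $\int_0^{v_*}\eta_0\cosh v\,dv\le\eta(R_*)$, which gives the first estimate. Applying $\eta_0\,\partial/\partial\eta_0$ gives
\begin{equation}
-2G(\eta(R_*))\coth v_*+2\int_0^{v_*}G'(\eta_0\cosh v)\,\eta_0\cosh v\,dv .
\end{equation}
This is bounded because our choice of $\delta$ keeps $v_*$ away from zero, which gives the second estimate.

\section{Lens equation, magnification and area on the sky}

We now relate rays to images. We use the exact lens map of a spherical spacetime \cite{perlick}, with the observer and a point source both at rest. Rays are traced backwards from one event of observation. Accordingly $t$ denotes Schwarzschild time counted into the past, with $t=0$ at that event. The equations of Section II are unchanged by this convention. If $t$ is instead read as ordinary time, the same statements describe the echoes of a flash.

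A ray is labelled by its value $x_0$ at the observer. Its angular distance $\theta$ from the centre of the lens is given by
\begin{equation}
\sin\theta=\frac{\sqrt{f(r_o)}}{r_o\sqrt{1+x_0}},
\end{equation}
so $x_0$ is a regular radial coordinate on the sky. The value $x_0=0$ is the outer critical circle. Rays with $x_0<0$ never meet the matter and form the first sequence of \cite{rp} whatever the matter does. We therefore consider $x_0>0$.

Let $\Delta\phi(x_0)$ be the total angle swept when the ray reaches $r_s$ on its way out. Let $\gamma$ be the angle at the centre from the observer to the source, measured in the sense in which the ray goes round. The images on one side of the lens are the solutions of
\begin{equation}
\Delta\phi(x_0)=\gamma\pmod{2\pi}.
\label{lens}
\end{equation}
The other side is obtained by replacing $\gamma$ with $2\pi-\gamma$. For $\gamma=0$ or $\pi$ the solutions are Einstein rings.

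Let $\chi$ be the azimuth about the line from the observer to the centre. A patch of the source sphere with area $r_s^2|\sin\gamma|\,d\gamma\,d\chi$ is seen in the solid angle $\sin\theta\,d\theta\,d\chi$. For $\sin\gamma\ne0$ the absolute magnification is therefore
\begin{equation}
\mu\asymp\left|\frac{d\Delta\phi}{dx_0}\right|^{-1},
\label{mag}
\end{equation}
where $\asymp$ means equality up to a factor bounded above and below. The frequency shifts that occur below contribute only such factors to the flux.

A set $X$ of values of $x_0$ occupies the area
\begin{equation}
\pi\int_X\frac{dx_0}{(1+x_0)^2}
\label{area}
\end{equation}
in the plane of impact parameters. When the whole sphere $r=r_s$ shines uniformly, this area measures the flux received from those directions, up to a relative error of the order of the values of $x$ along the rays.

\section{Black hole with moving matter around it}

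We now describe the lens. The region $r<R_*$ contains the black hole and transparent, spherically symmetric matter, which may depend on time in any way. No matter crosses $R_*$, so by Birkhoff's theorem the exterior is that of Section II with constant $M$.

Our basic assumption is that rays close to the critical one are reflected. A ray that enters $r=R_*$ at time $t$ with $|x|\le\delta$ is assumed to come back to $R_*$ with
\begin{equation}
\hat t=t+\tau(t,x),\qquad \hat x=x+K(t,x),
\label{scat}
\end{equation}
after sweeping an angle $\psi(t,x)$. We take $\tau>0$, $\psi$ and $K$ to be bounded together with their first and second derivatives. We call such a passage a reflection.

This is the time-dependent version of the condition that the inner peak be the higher one. It holds with $K=0$ for the static configurations of \cite{rp}, provided that $V'\ne0$ where the critical ray turns. Since geodesics depend smoothly on the metric over bounded times, it also holds for all sufficiently small smooth time-dependent perturbations of them.

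Let $t_k$ be the time of the $k$th entry into $r<R_*$ and $x_k$ the value of $x$ after the $k$th reflection. Then
\begin{eqnarray}
t_1&=&T_{\rm in}(x_0),\nonumber\\
x_k&=&x_{k-1}+K(t_k,x_{k-1}),\label{rec}\\
t_{k+1}&=&t_k+\tau(t_k,x_{k-1})+T_{\rm ret}(x_k)\qquad\text{if }x_k<0.\nonumber
\end{eqnarray}
If $x_1,\dots,x_{n-1}<0<x_n$, the ray escapes after $n$ reflections and we say that it belongs to generation $n$. Its travel time is then $t_{n+1}$, computed with $T_{\rm out}$ in place of $T_{\rm ret}$. We define $N(T)$ as the number of solutions of Eq.~(\ref{lens}) with travel time at most $T$ and with $|x_k|<\delta$ for all $k$. A lower bound on $N(T)$ is also a lower bound on the number of all images.

It is convenient to divide a ray into stages. Stage $0$ is the inward leg, and stage $k\ge1$ is the $k$th reflection together with the leg that follows it. By Eq.~(\ref{leg}) there is a constant $C_1$ such that
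\begin{equation}
\text{the duration and the angle of stage $k$ lie within $C_1$ of }\ s_k=\log\frac1{|x_k|}.
\label{stage}
\end{equation}

The functions in Eq.~(\ref{scat}) are not independent. In a one-parameter family of null geodesics, the scalar product of the momentum with the connecting vector is constant along each ray. On $r=R_*$ this product is $d\phi-E\,dt$. Comparing entry and exit, we get
\begin{equation}
d\psi=\hat E\,d\hat t-E\,dt,\qquad \hat E=\sqrt{1+\hat x}.
\label{exact}
\end{equation}
The identity also holds across a thin shell, where the tangential components of the momentum are continuous. Taking its exterior derivative shows that the map $(t,E)\mapsto(\hat t,\hat E)$ preserves oriented area. The map is one-to-one because rays can be retraced.

We call the motion \emph{persistent} if there are $P,\kappa>0$ such that every time interval of length $P$ contains instants $t_\pm$ with
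\begin{equation}
K(t_+,0)\ge\kappa,\qquad K(t_-,0)\le-\kappa .
\label{pers}
\end{equation}
We call a family of persistent motions \emph{weak}, with amplitude $\epsilon$, if $\kappa$ is a fixed multiple of $\epsilon$ and $|\partial_tK|\le C\epsilon$, while $\delta$, $P$ and all the bounds above are uniform as $\epsilon\to0$.

\section{Images due to light rays that keep their energy}

In this section the functions $\tau,\psi,K$ have period $P$ in $t$. We show that either $K(t,0)$ vanishes identically or the motion is persistent. We then show that in the first case the images behave as in the static problem.

Consider the cylinder with coordinates $t$ modulo $P$ and $E$. The circle $\mathcal C$ given by $E=1$ is mapped to a smooth simple closed curve $\hat{\mathcal C}$, which goes once round the cylinder. Integrating Eq.~(\ref{exact}) over a period gives $\oint_{\hat{\mathcal C}}E\,dt=P$, and hence
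\begin{equation}
\oint_{\hat{\mathcal C}}(E-1)\,dt=0 .
\end{equation}
By Stokes' theorem, the area above $\mathcal C$ and below $\hat{\mathcal C}$ equals the area below $\mathcal C$ and above $\hat{\mathcal C}$. If $K(t,0)$ does not take both signs, one of these areas is zero. Then both are zero and the two curves coincide, so that $K(t,0)\equiv0$. Otherwise $K(t,0)$ takes both signs in every period, which is Eq.~(\ref{pers}).

Suppose now that $K(t,0)\equiv0$. On $\mathcal C$ we have $\partial\hat E/\partial t=0$, so area preservation reads
\begin{equation}
\frac{\partial\hat t}{\partial t}\,\frac{\partial\hat E}{\partial E}=1 .
\end{equation}
The first factor never vanishes and has mean value one. Both factors are therefore positive. By periodicity, after reducing $\delta$ if necessary, $x_1/x_0$ lies between two positive constants. Thus each ray is reflected exactly once. By Eq.~(\ref{stage}) its travel time and its total angle are both
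\begin{equation}
2\log\frac1{x_0}+O(1).
\label{static}
\end{equation}
The images accumulate only at $x_0=0$, and the intermediate value theorem gives $N(T)\ge T/2\pi-C$.

For the opposite bound, note that $\partial_tK=O(|x|)$. Equations (\ref{leg}) and (\ref{rec}) then give $dx_1/dx_0=O(1)$ and $|d\Delta\phi/dx_0|\le C/x_0$. The number of solutions of Eq.~(\ref{lens}), integrated over $\gamma$, is the total variation of $\Delta\phi$:
\begin{equation}
\int_0^{2\pi}N(T)\,d\gamma=\int\left|\frac{d\Delta\phi}{dx_0}\right|dx_0 ,
\label{var}
\end{equation}
where the integral on the right runs over the rays admitted in the definition of $N(T)$. These have $x_0\ge c\,e^{-T/2}$, so the integral is at most $CT$ for large $T$.

Thus the count is linear. Equation (\ref{static}) also shows that the rays with travel time greater than $T$ occupy an area $\asymp e^{-T/2}$. These are the laws obeyed by the second sequence of \cite{rp}.

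\section{Images due to light rays that are reflected many times}

We now assume that the motion is persistent, without requiring periodicity. We show that every finite list of nonnegative integers labels its own infinite family of images, for every $\gamma$. From this we obtain exponential growth of $N(T)$.

Put
\begin{equation}
C_0=\sup|\partial_xK|,\qquad a=\min\left(\frac\delta2,\frac{\kappa}{2+C_0}\right),\qquad \ell=\log\frac1a .
\end{equation}
For $|x|\le a$, Eq.~(\ref{pers}) gives
\begin{equation}
x+K(t_+,x)\ge a,\qquad x+K(t_-,x)\le-a .
\label{sweep}
\end{equation}
Let $D=2P+2C_1+1$, and define the disjoint bands
\begin{equation}
B_j=\left\{x:\ \ell+jD\le\log\frac1{|x|}\le\ell+(j+1)D-1\right\},\qquad j=0,1,2,\dots
\end{equation}
We use repeatedly the following elementary fact. If a continuous function on an interval takes the values $u$ and $v$, with $u<v$, then some closed subinterval is mapped exactly onto $[u,v]$, with its ends going to $u$ and $v$.

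For every list $\mathbf j=(j_0,\dots,j_{n-1})$ with $n\ge1$, we construct a closed interval $I_{\mathbf j}$ of positive values of $x_0$ with three properties.
\begin{enumerate}
\item[(i)] On $I_{\mathbf j}$ we have $x_k\in B_{j_k}$ for $0\le k<n$, and $x_k<0$ for $1\le k<n$.
\item[(ii)] The function $t_n$ maps $I_{\mathbf j}$ onto an interval of length $P$.
\item[(iii)] Appending an entry to $\mathbf j$ gives a subinterval of $I_{\mathbf j}$.
\end{enumerate}

For $n=1$, let $x_0$ run through the positive half of $B_{j_0}$. By Eq.~(\ref{stage}), $t_1$ changes by at least $D-1-2C_1\ge P$. We choose a subinterval on which (ii) holds.

Suppose that $I_{\mathbf j}$ has been constructed. On it $x_n$ is continuous. By (ii) and Eq.~(\ref{sweep}), it takes a value at least $a$ and a value at most $-a$. For any $j_n$ we can therefore find a subinterval on which $x_n$ runs exactly through the negative half of $B_{j_n}$. Between the ends of this subinterval $s_n$ changes by $D-1$, whereas $t_n$ changes by at most $P$. Hence $t_{n+1}$ changes by at least
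\begin{equation}
D-1-P-2C_1=P .
\end{equation}
A further subinterval satisfies (ii) for $t_{n+1}$, which completes the induction.

We next find the images. On $I_{\mathbf j}$ the function $x_n$ also takes every value in $(0,a]$, and the corresponding rays escape. By (i) and Eq.~(\ref{stage}), the angle swept in stages $0,\dots,n-1$ varies by at most $n(D+2C_1)$ over $I_{\mathbf j}$. Put
\begin{equation}
\Lambda_n=n(D+2C_1)+2C_1+2\pi .
\end{equation}
For each $i=0,1,2,\dots$ choose a subinterval on which $x_n$ is positive and $s_n$ runs exactly through $[\ell+i\Lambda_n,\ell+(i+1)\Lambda_n]$. On it $\Delta\phi$ is continuous and changes by at least $2\pi$. It therefore contains a solution of Eq.~(\ref{lens}), whatever the value of $\gamma$.

A ray belongs to at most two of these ranges, so each list gives infinitely many images. Different lists give different images, since either their generations differ or some $x_k$ lies in different bands. We call the image chosen for $i=0$ the leading image of the list.

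If all entries of $\mathbf j$ are smaller than $m$, the travel time of the leading image satisfies
\begin{equation}
(n+1)(\ell-C_1)\le t_{n+1}\le(n+1)(\ell+mD+C_2),\qquad C_2=D+3C_1+2\pi .
\label{times}
\end{equation}
There are $m^n$ such lists. Taking $n$ as large as the upper bound permits, we obtain
\begin{equation}
\liminf_{T\to\infty}\frac{\log N(T)}{T}\ \ge\ h=\max_{m\ge2}\frac{\log m}{\ell+mD+C_2}>0 .
\label{growth}
\end{equation}
The bound does not depend on $\gamma$ or on the time of observation.

For weak motion $\ell=\log(1/\epsilon)+O(1)$, while $D$ and $C_2$ stay bounded. Choosing $m=\lfloor\ell/\log\ell\rfloor$ gives
\begin{equation}
h\ge(1-o(1))\,\frac{\log\log(1/\epsilon)}{\log(1/\epsilon)} .
\end{equation}
Thus the guaranteed growth rate decreases only logarithmically as the motion becomes weaker.

\section{Magnification and accumulation of the images}

In this section we bound the derivatives of the recursion (\ref{rec}). This yields a lower bound on magnifications, a lower bound on the dimension of the accumulation set, and an upper bound on $N(T)$. A prime denotes $d/dx_0$.

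Consider a ray with $|x_k|\le a$ at every stage. For a constant $C_3\ge2$, define
\begin{equation}
Q_{-1}=\frac1a,\qquad Q_k=\frac{C_3\,a}{|x_k|}\,Q_{k-1}.
\end{equation}
We claim that if $C_3$ is large enough, then
\begin{equation}
|x_k'|\le C_3\,a\,Q_{k-1}\le aQ_k,\qquad |t_{k+1}'|\le Q_k,\qquad |\Delta\phi'|\le2Q_n .
\label{der}
\end{equation}
The first two statements hold for $k=0$ by Eq.~(\ref{leg}). If they hold for $k-1$, differentiating Eq.~(\ref{rec}) gives
\begin{eqnarray}
|x_k'|&\le&\left(1+C_0+a^{-1}\sup|\partial_tK|\right)aQ_{k-1},\nonumber\\
|t_{k+1}'|&\le&\left(1+\sup|\partial_t\tau|+a\sup|\partial_x\tau|\right)Q_{k-1}+C\,\frac{|x_k'|}{|x_k|}.
\end{eqnarray}
Since $a/|x_k|\ge1$, they follow for $k$. The same estimate with $\psi$ in place of $\tau$ bounds the derivative of the angle of stage $k$ by $Q_k$. Summing over the stages and using $Q_k\ge2Q_{k-1}$ gives the third statement. The bound $|x_k'|\le C_3aQ_{k-1}$ uses only the stages before $k$. For weak motion $a^{-1}\sup|\partial_tK|$ is bounded, so $C_3$ can be chosen independently of $\epsilon$.

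Consider the leading image of the list consisting of $n$ zeros. For it $a/|x_k|\le e^D$ when $k<n$, and $a/x_n\le e^{\Lambda_n}$. Equations (\ref{mag}) and (\ref{der}) give
\begin{equation}
\mu_n\ge c\,a\,e^{-C(n+1)} .
\end{equation}
For weak motion its travel time is $T_n=(n+1)\left(\log(1/\epsilon)+O(1)\right)$ by Eq.~(\ref{times}). For small $\epsilon$ and every $n\ge1$ we therefore have
\begin{equation}
\mu_n\ge c\,\epsilon\,\exp\left(-\frac{C\,T_n}{\log(1/\epsilon)}\right).
\label{bright}
\end{equation}
A static image with the same travel time has magnification of order $e^{-T_n/2}$ \cite{rp}, which is $\epsilon^{(n+1)/2}$ up to a factor $e^{O(n)}$. In the static problem each further delay of $\log(1/\epsilon)$ thus costs a factor of order $\sqrt\epsilon$ in brightness. With moving matter it costs only a factor independent of $\epsilon$.

We next consider where the images accumulate. Let $\mathbf j$ be an infinite list of zeros and ones. Choose a limit point $X(\mathbf j)$ of the leading images of its initial segments. By (iii), this point lies in all the corresponding closed intervals. It is the direction of a ray that remains trapped forever.

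Suppose that two such lists first differ in the entry $j_n$, and put $\rho=C_3e^{2D}$. The two values of $x_n$ lie in $B_0$ and $B_1$, so they differ by at least $ae^{-D}$. For $n\ge1$ both points lie in $I_{(j_0,\dots,j_{n-1})}$, on which Eq.~(\ref{der}) gives $|x_n'|\le C_3\rho^n$. For $n=0$ this bound is trivial. Hence
\begin{equation}
|X(\mathbf j)-X(\tilde{\mathbf j})|\ge a\,\rho^{-n-1}.
\end{equation}
The map $X(\mathbf j)\mapsto\sum_kj_k2^{-k-1}$ is therefore well defined and H\"older continuous with exponent
\begin{equation}
d=\frac{\log2}{\log\rho}>0 .
\end{equation}
Its range is the whole interval $[0,1]$. A map with H\"older exponent $d$ raises Hausdorff dimension by at most the factor $1/d$. The set of accumulation points of the images thus has dimension at least $d$. For weak motion $d$ is independent of $\epsilon$, whereas for $\epsilon=0$ this set is the single point $x_0=0$.

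Finally we show that the growth of $N(T)$ is not faster than exponential. The derivation of Eq.~(\ref{der}) remains valid with $\delta$ in place of $a$. Every leg lasts at least a fixed positive time, so a ray with travel time at most $T$ has $n+1\le CT$. By Eq.~(\ref{stage}) it also has $\sum_ks_k\le T+(n+1)C_1$. Hence $|\Delta\phi'|\le Ce^{CT}$, and Eq.~(\ref{var}) gives $\int N(T)\,d\gamma\le Ce^{CT}$. Markov's inequality and the Borel--Cantelli lemma, applied at integer $T$, give $N(T)\le e^{(C+1)T}$ for almost every $\gamma$ and all large $T$. Together with Eq.~(\ref{growth}) this shows that $\log N(T)\asymp T$ for almost every source position.

\section{Images due to light rays reflected by randomly fluctuating matter}

We now let the matter fluctuate weakly and at random, and compute the total brightness of the late images. We assume that the bounds of Section IV hold uniformly in $\epsilon$ and in the realization, and that with the same uniformity
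\begin{equation}
K=\epsilon\,k(t)+O(\epsilon^2+\epsilon|x|),\qquad \tau=\tau_0+O(\epsilon+|x|),\qquad \partial_t\tau=O(\epsilon).
\label{weak}
\end{equation}
Here $\tau_0$ is a constant. The function $k(t)$ is a stationary random process whose values and Lipschitz constant obey fixed bounds. Persistence is not assumed. Angular brackets denote expectation.

We require $k$ to be strongly mixing. This means that there is a function $\alpha(s)\to0$ as $s\to\infty$ such that
\begin{equation}
|\langle YZ\rangle-\langle Y\rangle\langle Z\rangle|\le\alpha(s)
\label{mix}
\end{equation}
whenever $|Y|,|Z|\le1$, $Y$ depends only on $k$ up to some time, and $Z$ only on $k$ at times later by at least $s$. This is equivalent to the usual definition in terms of events \cite{ibragimov}.

Let $\mathcal A(T)$ be the area (\ref{area}) of the directions $0<x_0<\delta$ in which the ray has not come out to $r_s$ by time $T$. Let $S_n$ be a sum of $n$ independent copies of $k(0)$. We show that for every noninteger $z>2$,
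\begin{equation}
\lim_{\epsilon\to0}\frac{\left\langle\mathcal A\big(z\log(1/\epsilon)\big)\right\rangle}{\epsilon}
=\frac{\pi\langle|S_n|\rangle}{2n},\qquad n=\lfloor z\rfloor-1 .
\label{law}
\end{equation}

We first note that $k$ has zero mean. At $x=0$, Eq.~(\ref{exact}) can be written as
\begin{equation}
\partial_t(\psi-\tau)=(\hat E-1)(1+\partial_t\tau)=\tfrac12\epsilon k(t)+O(\epsilon^2).
\end{equation}
The long-time average of the left side vanishes because $\psi$ and $\tau$ are bounded. Taking expectations and letting $\epsilon\to0$ gives $\langle k\rangle=0$.

Next, $|K|\le k_*\epsilon$ for some constant $k_*$. A ray with $x_0>(k_*+1)\epsilon$ has $x_1>\epsilon$. It escapes within a time $2\log(1/\epsilon)+C$ and does not contribute for small $\epsilon$. We may therefore put $x_0=\epsilon w$ with $0<w\le k_*+1$.

Fix $w$ and a small cutoff $\xi>0$. We compare the ray with the auxiliary sequence
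\begin{eqnarray}
w_0&=&w,\qquad u_1=T_{\rm in}(\epsilon w),\nonumber\\
w_j&=&w_{j-1}+k(u_j),\\
u_{j+1}&=&u_j+\tau_0+T_{\rm ret}\big(-\epsilon\max(|w_j|,\xi)\big).\nonumber
\end{eqnarray}
By Eq.~(\ref{leg}) there is a nonrandom constant $B$, depending on $w,\xi,n$ but not on $\epsilon$, such that $|u_j-j\log(1/\epsilon)|\le B$ for $j\le n$.

The steps $k(u_j)$ become independent as $\epsilon\to0$, although the times $u_j$ depend on the earlier steps. To see this, let $1\le j<n$. Let $Y$ be a function of $k(u_1),\dots,k(u_j)$ and $F$ a Lipschitz function, both bounded by one. Both $Y$ and $u_{j+1}$ are determined by $k$ up to the time $j\log(1/\epsilon)+B$. The time $u_{j+1}$ lies in a nonrandom interval of length $2B$ that begins $\log(1/\epsilon)-2B$ later.

Divide this interval into $\nu$ equal cells. On the event that $u_{j+1}$ lies in a given cell, replace $u_{j+1}$ by the midpoint of the cell, which changes $F(k(u_{j+1}))$ by $O(1/\nu)$. Apply Eq.~(\ref{mix}) to $Y$ times the indicator of that event and to $F(k)$ evaluated at the midpoint. Summing over the cells and using stationarity gives
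\begin{equation}
\left|\langle Y\,F(k(u_{j+1}))\rangle-\langle Y\rangle\langle F(k(0))\rangle\right|
\le\frac C\nu+\nu\,\alpha\big(\log(1/\epsilon)-2B\big).
\end{equation}
We let $\epsilon\to0$ and then $\nu\to\infty$. Since $u_1$ is not random, induction on $j$ shows that $(w_1,\dots,w_n)$ converges in distribution to the random walk $(w+S_1,\dots,w+S_n)$.

We now return to the ray. As long as $w_1,\dots,w_{j-1}<-\xi$, we have
\begin{equation}
|t_j-u_j|+\left|\frac{x_j}{\epsilon}-w_j\right|=O(\epsilon).
\end{equation}
This follows by induction from $t_1=u_1$. The error in $x_j/\epsilon$ is controlled by Eq.~(\ref{weak}) and the Lipschitz bound on $k$. If also $w_j<-\xi$, then $x_j<0$ for small $\epsilon$, and Eq.~(\ref{leg}) gives $|T_{\rm ret}(x_j)-T_{\rm ret}(\epsilon w_j)|\le C|x_j/\epsilon-w_j|/\xi$. This controls the error in $t_{j+1}$.

Suppose that $|w_j|>\xi$ for all $1\le j\le n$. If all these $w_j$ are negative, the ray goes through at least $n+2$ stages, each with $|x_j|\le C\epsilon$. It then needs a time at least $(n+2)\log(1/\epsilon)-C$. Otherwise it escapes at the first positive $w_j$, within a time $(n+1)\log(1/\epsilon)+C$. Since $n+1<z<n+2$, for small $\epsilon$ the ray contributes to $\mathcal A$ exactly when $w_1,\dots,w_n<0$.

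For all but countably many $w$, none of the variables $w+S_j$ has an atom at zero. For such $w$, the probability that some $|w_j|\le\xi$ tends to zero when we let $\epsilon\to0$ and then $\xi\to0$. The probability that the ray contributes thus tends to the probability that $w+S_j<0$ for all $1\le j\le n$. Integrating over $w$ by dominated convergence, we find that the limit in Eq.~(\ref{law}) equals
\begin{equation}
\pi\left\langle\Big(\min_{1\le j\le n}(-S_j)\Big)^+\right\rangle ,
\label{minw}
\end{equation}
where the superscript denotes the positive part.

It remains to evaluate this expectation, which we do by the classical cyclic argument \cite{kac,takacs}. Extend $n$ real numbers periodically and let $Y_j$ be their partial sums, with $Y_0=0$. If $Y_n>0$, put $L_i=\min_{j\ge i}Y_j$. Then
\begin{equation}
\Big(\min_{i<j\le i+n}(Y_j-Y_i)\Big)^+=(L_{i+1}-Y_i)^+=L_{i+1}-L_i .
\end{equation}
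The sum over $i=0,\dots,n-1$ is $L_n-L_0=Y_n$. If $Y_n\le0$, the left side vanishes for every $i$. For independent and identically distributed numbers, the $n$ terms have the same expectation. Hence Eq.~(\ref{minw}) equals $\pi\langle(-S_n)^+\rangle/n$. Since $\langle S_n\rangle=0$, this proves Eq.~(\ref{law}).

Let $\sigma^2=\langle k^2\rangle>0$. The central limit theorem and the finiteness of the variance give $\langle|S_n|\rangle\sim\sigma\sqrt{2n/\pi}$. The right side of Eq.~(\ref{law}) is therefore asymptotic to
\begin{equation}
\sigma\sqrt{\frac{\pi}{2n}},
\end{equation}
which is Eq.~(\ref{introlaw}) once $b_c$ is restored. This tends to zero as $n\to\infty$, so in the limit the area is filled by rays that do escape and that carry light from the source sphere.

Thus the late light is grouped into generations separated in time by $b_c\log(1/\epsilon)$ to leading order. At $T=z\log(1/\epsilon)$ the static area is of order $\epsilon^{z/2}$, while with fluctuating matter it is of order $\epsilon$ for every fixed $z>2$.

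\section{Energy change and images for an oscillating shell}

In this section we give exact solutions of the Einstein equations to which the preceding results apply. We join a Schwarzschild region of mass $M_1$ to one of mass $M_2=M$ across a thin shell of radius $R$. We now work in units where $M_1=1$. As in \cite{rp} we take $M_2=3/2$, so that the photon spheres are at $r=3$ and $r=9/2$. We put the equilibrium radius at $R_0=4$ and take $R_*=17/4$.

Let $\Sigma$ and $p$ be the surface density and pressure, and let $m_s=4\pi R^2\Sigma$. A dot now denotes the derivative with respect to the proper time of the shell. With $f_i=1-2M_i/R$ and $\beta_i=\sqrt{f_i+\dot R^2}$, the junction conditions \cite{israel,blp} are
\begin{equation}
\frac{m_s}{R}=\beta_1-\beta_2,\qquad \dot m_s=-8\pi Rp\,\dot R .
\end{equation}
The first is equivalent to
\begin{equation}
M_2=M_1+m_s\beta_1-\frac{m_s^2}{2R}.
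\label{energy}
\end{equation}
An equation of state determines $m_s(R)$. Let $U(R)$ be the right side of Eq.~(\ref{energy}) at $\dot R=0$, and let $\lambda_i=\sqrt{f_i}$. At $R_0$ we have $\lambda_1=1/\sqrt2$ and $\lambda_2=1/2$. The equilibrium condition $U'=0$, where a prime now denotes $d/dR$, gives
\begin{equation}
m_s=2(\sqrt2-1),\qquad \frac p\Sigma=\frac{1-\lambda_1\lambda_2}{4\lambda_1\lambda_2}=\frac{2\sqrt2-1}{4}.
\end{equation}
Since $0<p<\Sigma$, the dominant and strong energy conditions hold, and they continue to hold for small oscillations.

We take $p$ to be a linear function of $\Sigma$ with slope $c_s^2$. Then
\begin{equation}
m_s'=-\frac{2m_s}{R}\frac p\Sigma,\qquad
m_s''=\frac{m_s}{R^2}\left[4c_s^2\left(1+\frac p\Sigma\right)-\frac{2p}{\Sigma}\right].
\end{equation}
Using $\lambda_1'=\sqrt2/16$ and $\lambda_1''=-5\sqrt2/128$ at $R_0$, we find
\begin{eqnarray}
U''&=&\lambda_2m_s''+2m_s'\left(\lambda_1'+\frac{m_s}{R^2}\right)+m_s\lambda_1''-\frac{m_s'^2}{R}-\frac{m_s^2}{R^3}\nonumber\\
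&=&\frac{m_s}{R_0^2}\left[\frac{3+2\sqrt2}{2}\,c_s^2-\frac{5+12\sqrt2}{8}\right].
\end{eqnarray}
The shell is therefore radially stable and causal for
\begin{equation}
\frac{26\sqrt2-33}{4}<c_s^2\le1,
\label{range}
\end{equation}
where the lower limit is about $0.942$.

In this range the nearby solutions of Eq.~(\ref{energy}) are periodic. In terms of the exterior time they have the form
\begin{equation}
R=R_0+\epsilon\,\zeta(t),\qquad \zeta=\sin\Omega_\epsilon t+O(\epsilon),\qquad
\Omega_\epsilon\to\Omega=\lambda_2\sqrt{\frac{\lambda_1U''}{m_s}}<0.044 .
\end{equation}
The oscillation raises $M_2$ by $O(\epsilon^2)$. We define $x$ with the actual mass, and this shift does not affect the first-order formulas below.

We next check that the critical ray is reflected by the static configuration. The interior Killing energy of a ray is $\lambda_1/\lambda_2=\sqrt2$ times the exterior one. With the exterior normalization the inner peak has height $1/54$, which exceeds the outer height $1/b_c^2=4/243$. Inside the shell, the radial velocity of the critical ray is proportional to $\sqrt W$, where
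\begin{equation}
W(r)=1-\frac{243}{8}\,\frac{r-2}{r^3}.
\end{equation}
We have $W(15/4)<0$, $W(4)=13/256$, and $W'>0.23$ on $[15/4,4]$. The ray thus crosses the shell transversally, turns at a simple zero of $W$, and crosses the shell again. The exterior time between the two crossings is
\begin{equation}
\Delta=2\sqrt2\int\frac{dr}{(1-2/r)\sqrt W}\le2\sqrt2\cdot\frac{15}{7}\cdot\frac{2\sqrt{W(4)}}{0.23}<12 ,
\end{equation}
where the integral runs from the turning point to $r=4$.

Because the crossings are transversal, $\tau$, $\psi$ and $K$ depend smoothly on $x$ and on the trajectory of the shell during a bounded time interval. If $\zeta$ and its first three derivatives are bounded, the assumptions of Section IV hold for small $\epsilon$ and $\delta$. The functions $K$ and $\partial_t\tau$ vanish for a static shell, so $K$, $\partial_tK$ and $\partial_t\tau$ are $O(\epsilon)$.

To compute $K$, let $\mathcal E$ be the energy of the photon in the rest frame of the shell and $q$ its outward normal momentum. Both are continuous across the shell, and $q^2=\mathcal E^2-R^{-2}$. The Killing energies on the two sides are
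\begin{equation}
E_i=\beta_i\,\mathcal E+q\dot R .
\end{equation}
To first order in $\epsilon$ this gives
\begin{equation}
E_1=\frac{\lambda_1(R)}{\lambda_2(R)}\,E_2-(\sqrt2-1)\,q\dot R .
\label{jump}
\end{equation}
At $R_0$ the logarithmic derivative of $\lambda_1/\lambda_2$ is $-1/4$. For the critical ray $|q|/E_2=\sqrt{4-243/64}=\sqrt{13}/8$, and $\dot R=2\epsilon\,d\zeta/dt$ to first order.

The energy $E_1$ is the same at the inward crossing, where $q<0$, and at the outward crossing, where $q>0$. These occur at the times $t_a$ and $t_a+\Delta$, and to leading order $t_a$ exceeds the entry time $t$ by a constant. We equate the two values given by Eq.~(\ref{jump}) and use $K=2(\hat E-E)/E$ to first order. This yields Eq.~(\ref{weak}) with
\begin{equation}
k(t)=\frac{\zeta(t_a+\Delta)-\zeta(t_a)}{2}
+\frac{(2-\sqrt2)\sqrt{13}}{4}\left[\frac{d\zeta}{dt}(t_a)+\frac{d\zeta}{dt}(t_a+\Delta)\right].
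\label{kick}
\end{equation}
For $\zeta=\sin\Omega t$ it becomes
\begin{equation}
k=A(\Omega)\cos\Omega\left(t_a+\frac\Delta2\right),\qquad
A(\Omega)=\sin\frac{\Omega\Delta}{2}+\frac{(2-\sqrt2)\sqrt{13}}{2}\,\Omega\cos\frac{\Omega\Delta}{2}.
\end{equation}
Since $0<\Omega\Delta<0.53$, the amplitude $A(\Omega)$ is positive. Thus for every sound speed in the range (\ref{range}), the free oscillations of sufficiently small nonzero amplitude form a weak persistent family. All the conclusions of Sections VI and VII hold for them.

For an example of Section VIII, take $\zeta$ to be a nonconstant, stationary, strongly mixing process, uniformly bounded together with its first three derivatives. The junction conditions then determine $\Sigma$ and $p$ from the trajectory, and no equation of state is imposed. Both are within $O(\epsilon)$ of their equilibrium values, so the dominant energy condition still holds. By Eq.~(\ref{kick}) the process $k$ is stationary, mixing, bounded and Lipschitz. Its variance is the integral of $A(\Omega)^2$ against the power spectrum of $\zeta$. This is positive, because the zeros of $A$ are isolated and the spectrum of a mixing process has no atoms.

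\section{Summary and Conclusion}

We have studied lensing by a black hole with moving spherical matter inside its outer photon sphere. Near the outer critical circle, the static pattern of \cite{rp} survives periodic motion exactly when the critical ray never changes its energy. In every other case a ray can be reflected any number of times, and each finite list of nonnegative integers labels an infinite family of images. The number of images grows exponentially with the travel time, and they accumulate on a set of positive dimension. A radially stable, causal shell shows that arbitrarily small free oscillations are enough to produce this behaviour.

The motion also changes how fast the images fade. For weak persistent motion, Eq.~(\ref{bright}) lengthens the decay time by a factor at least of order $\log(1/\epsilon)$. For weak random motion, Eq.~(\ref{law}) replaces exponential decay by the first-passage law of a random walk. The spacing of the generations and their brightness then measure the amplitude of the motion.

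These results assume geometric optics, transparent matter and exact spherical symmetry. We do not claim that the lower bounds on the growth rate and the dimension are optimal. Equation (\ref{law}) is a limit at a fixed number of reflections, and it does not describe $T\to\infty$ at fixed $\epsilon$. We have not analysed the images near the inner critical circle. For the shell we have shown only radial stability, and thin fluid shells are known to have nonradial instabilities \cite{ybp}. Sections V to VIII do not depend on that model and apply to any matter that satisfies their assumptions.

\end{document}
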